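\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\M}{\mathsf M}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Master Constraint Programme for Arbitrary Constraint Algebras:\\
Physical States and Weak Dirac Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thiemann's Master Constraint Programme trades a family of quantum
constraints for one positive operator $\M$, a weighted sum of their squares.
It was designed for constraints with structure functions. However, the
published comparisons with Dirac quantization concern commuting constraints
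and solvable models, and the general theory represents only strong Dirac
observables.

We prove three theorems for an arbitrary countable family of constraints,
with no assumption on their commutators. First, the rigging map $\delta(\M)$
solves every individual constraint whenever it converges. Its renormalized
version does so if the spectral dimension of $\M$ at zero is at most two, and
it can fail in every dimension above two. Second, if the constraints have a
non-zero solution of subexponential growth, then numerical weights can be
chosen for which $\M$ yields a non-zero physical Hilbert space of solutions.
All bounded local \emph{weak} Dirac observables act on it with the correct
adjoints. The growth condition cannot be relaxed to any exponential rate.
Third, in the absence of normalizable solutions, every Dirac inner product
equals $\delta(\M)$ for some Master Constraint.

The theorems apply to the Master Constraint of Loop Quantum Gravity. They do
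not address its classical limit.
\end{abstract}

\section{Introduction}
\label{s1}

To quantize a constrained system in Dirac's way one has to solve the
constraints $C_j$ and then find an inner product on the solutions for which
the real observables are symmetric. If the constraints generate a Lie group,
group averaging can do both \cite{ALMMT,GM}. The constraints of General
Relativity close with structure functions and generate no such group. How to
construct a rigging map in this situation is a long-standing question
\cite{Marolf}.

Thiemann \cite{Phoenix} proposed to pass to the Master Constraint
\[
\M=\sum_{j,k}C_j^\dagger K^{jk}C_k ,
\]
where $K$ is a positive weight which may depend on the phase space point. The
physical Hilbert space is then to be the fibre at zero of the direct integral
decomposition of $\M$. For Loop Quantum Gravity (LQG) the operator was shown
to exist in \cite{QSD8,HanMa}, and the method was tested on a series of
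models in \cite{DT1,DT2,DT3}.

Classically $\M=0$ is equivalent to the vanishing of all the $C_j$. In the
quantum theory this equivalence splits into the following questions.
\begin{itemize}
\item[i)] {\it Spurious solutions}\\
The equation $\M\psi=0$ usually has more distributional solutions than the
system $C_j\psi=0$. It was suggested in \cite[Section 3.2]{Phoenix}, on the
evidence of models, that the physical norm discards the extra ones. Is this
true in general?
\item[ii)] {\it Existence and observables}\\
If the $C_j$ have common solutions, does $\M$ give a non-zero physical
Hilbert space? Does that space carry the weak Dirac observables, which
preserve the solutions but need not commute with $\M$?
\item[iii)] {\it Completeness}\\
Which physical inner products can be obtained from a Master Constraint?
\end{itemize}

We answer these questions without using any algebra of constraints. Two
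observations make this possible. A vector of the form $C_j^\dagger f$ always
lies in the domain of $\M^{-1/2}$, so it cannot contribute to a sufficiently
strong singularity of the spectral measure at zero. Moreover, as soon as the
constraints have solutions, the freedom in $K$ can be used to create such a
singularity. If the solutions grow subexponentially, one can also make the
low spectral projections of $\M$ commute asymptotically with the weak
observables.

Section two states the results informally and compares them with earlier
work. Section three fixes the framework and answers question i). Sections
four and five answer questions ii) and iii). Section six contains examples,
including LQG, and section seven lists what remains open. The appendix works
out a counterexample.

\section{The Master Constraint with Weights versus Earlier Constructions of
the Physical Hilbert Space}
\label{s2}

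The closest earlier results are the following.
\begin{itemize}
\item[1.] {\it Direct integral decomposition}\\
Dittrich and Thiemann \cite{DT1} made the decomposition precise and showed
that observables commuting with $\M$ act on the fibre at zero. They point out
that this fibre is fixed only by additional input, that the weight can be
varied, and that strong observables are of limited interest when there are
structure functions. In their $SL(2,\R)$ models zero is not in the spectrum
of $\M$ \cite{DT3}.
\item[2.] {\it Comparison with group averaging}\\
Han and Thiemann \cite{HT} proved that the Master Constraint agrees with a
modified group averaging for commuting self-adjoint constraints, under
technical assumptions on the spectral measures. Systems with structure
functions have to be Abelianized first.
\item[3.] {\it Projection operators}\\
Klauder \cite{Klauder} defines physical states by a rescaled limit of the
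spectral projections of $\sum_jC_j^2$. We use this prescription. Its
existence and its compatibility with the individual constraints are what has
to be proved.
\item[4.] {\it Rigging maps with structure functions}\\
Landsman \cite{Landsman} constructed a rigging map for constraints that come
from a Lie groupoid and proved its positivity in the amenable case.
Mart\'{\i}nez-Pascual \cite{MP} treated a family of rescaled Abelian
constraints.
\end{itemize}
The present results need neither commutativity, nor a group or groupoid, nor
finiteness of the number of constraints.
\begin{itemize}
\item[i.] {\it Spurious solutions (theorem \ref{th3.1})}\\
The expectation of \cite{Phoenix} is correct for the rigging map $\delta(\M)$
proposed there. For the renormalized limit it is correct up to spectral
dimension two. Above two it fails already for the single constraint $p=0$.
\item[ii.] {\it Existence and observables (theorem \ref{th4.1})}\\
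This is our main result. The existence of one solution of subexponential
growth implies the existence of a rigging map for all bounded local weak
observables. The map is obtained from $\M$ by putting a positive number in
front of each constraint equation.
\item[iii.] {\it Completeness (theorem \ref{th5.1})}\\
If matrix weights are allowed and there are no normalizable solutions, the
two quantization methods give exactly the same inner products.
\end{itemize}

Some of the ideas have well-known relatives. The threshold in i. is the
distinction between recurrence and transience, and our counterexample
imitates a manifold with two transient ends \cite{GS,Pinchover}.
Subexponential growth is used to suppress boundary terms in Shnol's theorem
\cite{Shnol}, in Plante's construction of invariant transverse measures
\cite{Plante}, and in the construction of hypertraces and quasicentral
approximate units \cite{Connes,Voiculescu}. Normalizing an inner product
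sector by sector is familiar from \cite{ALMMT}. The proof of iii. is a
back-and-forth argument.

\section{Elements of the General Theory}
\label{s3}

\subsection{Constraints, Solutions and Master Constraints}

Let $\cH$ be the kinematical Hilbert space and $\Phi\subset\cH$ a dense
subspace with a countable algebraic basis. Let $C_j$ be countably many
operators which, together with their adjoints, preserve $\Phi$. Put
\[
N:=\operatorname{span}\{C_j^\dagger f:\ f\in\Phi,\ \text{all }j\}\subset\Phi .
\]
A {\it Dirac solution} is a linear functional on $\Phi$ that vanishes on $N$.
The normalizable solutions are given by the vectors in $N^\perp$. Only the
triple $N\subset\Phi\subset\cH$ will be used, so $N$ may be any subspace of
$\Phi$. This matters in LQG, where the individual constraints do not act on
the diffeomorphism invariant Hilbert space.

Forms are antilinear in the first entry, and we write $\eta(f)=\eta(f,f)$.

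\begin{Definition}\label{def3.1}
i) Let $N\subset\Psi\subset\Phi$ be a subspace. A Dirac form on $\Psi$ is a
positive semidefinite form $\eta$ with $\eta(v)=0$ for all $v\in N$. Its
physical Hilbert space is the completion of $\Psi$ modulo null vectors.\\
ii) A Master Constraint is a positive self-adjoint operator $\M$ such that,
for some sequence $(v_a)$ spanning $N$,
\begin{equation}\label{3.1}
\|\M^{1/2}u\|^2=\sum_a|\la v_a,u\ra|^2
\qquad\text{for all }u\in\operatorname{Dom}\M^{1/2}.
\end{equation}
\end{Definition}

By the Cauchy--Schwarz inequality, the rigging map $f\mapsto\eta(f,\cdot)$ of
a Dirac form takes values in functionals that vanish on $N$. So all its
physical states solve all constraints.

Part ii) includes the Friedrichs extension of $\sum C_j^\dagger K^{jk}C_k$
whenever $K^{-1/2}$ is defined on the finite tuples $h=(h_j)$ of test vectors
and maps them onto a dense subset of $\bigoplus_j\cH$. To see this, choose a
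basis $h_a$ of these tuples with $K^{-1/2}h_a$ orthonormal and put
$v_a=\sum_jC_j^\dagger h_{a,j}$. Then (\ref{3.1}) is Parseval's identity on
$\Phi$, and it extends to the closure of the form.

Let $E$ be the spectral measure of $\M$ and $\mu_f=\la f,E(\cdot)f\ra$. There
are two standard prescriptions for the fibre at zero. The first is the
rigging map $\delta(\M)$ of \cite[Eq.~(6.6)]{Phoenix},
\begin{equation}\label{3.2}
\eta(f,g)=\lim_{T\to\infty}\int_{-T}^T\frac{dt}{2\pi}\,\la f,e^{it\M}g\ra .
\end{equation}
The second is renormalized with a reference vector $\Omega$,
\begin{equation}\label{3.3}
\eta(f,g)=\lim_{\lambda\downarrow0}
\frac{\la f,E([0,\lambda])g\ra}{\la\Omega,E([0,\lambda])\Omega\ra}.
\end{equation}
It is the Radon--Nikodym derivative that defines the fibre, evaluated at zero
by shrinking intervals.

\subsection{Spurious Solutions}

With the convention $1/0=\infty$, define
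\begin{equation}\label{3.4}
I(f):=\int_{[0,\infty)}\frac{d\mu_f(\lambda)}{\lambda}
=\int_0^\infty\mu_f([0,\lambda])\,\frac{d\lambda}{\lambda^2}.
\end{equation}
If $\mu_\Omega([0,\lambda])\sim c\lambda^{d/2}$ as $\lambda\downarrow0$, with
$c>0$, we call $d$ the spectral dimension. In that case $I(\Omega)=\infty$
exactly when $d\le2$.

\begin{Lemma}\label{la3.1}
For every Master Constraint and every $v\in N$ we have $I(v)<\infty$.
\end{Lemma}
\begin{proof}[Proof of lemma \ref{la3.1}]
Write $v$ as a finite sum $\sum c_av_a$ and let $c=\sum|c_a|^2$. By
(\ref{3.1}), $|\la v,u\ra|^2\le c\|\M^{1/2}u\|^2$. Take
$u=(\M+\epsilon)^{-1}v$ and $s=\la v,u\ra$. Then $\|\M^{1/2}u\|^2\le s$, so
$s^2\le cs$. Monotone convergence as $\epsilon\downarrow0$ gives $I(v)\le c$.
\end{proof}

\begin{Theorem}\label{th3.1}
Let $\M$ be a Master Constraint and $N\subset\Psi\subset\Phi$ a subspace.\\
i) If (\ref{3.2}) converges on $\Psi$, its limit is a Dirac form.\\
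ii) If $I(\Omega)=\infty$ and (\ref{3.3}) converges on $\Psi$, its limit is a
Dirac form.\\
iii) For every $d>2$, the constraint $p=-i\,d/dx$ on $L^2(\R)$ has a Master
Constraint and a reference vector of spectral dimension $d$ for which
(\ref{3.3}) converges on $\Phi$ and is not a Dirac form.
\end{Theorem}
\begin{proof}[Proof of theorem \ref{th3.1}]
i) For $f=g$ the integral in (\ref{3.2}) is
$\int\sin(T\lambda)/(\pi\lambda)\,d\mu_f$. A limit is also the limit of the
averages over $T\in[0,R]$. Hence
\[
\eta(f)=\lim_{R\to\infty}\int\frac{1-\cos R\lambda}{\pi R\lambda^2}\,
d\mu_f(\lambda)\ \ge0 .
\]
For $f=v\in N$, lemma \ref{la3.1} says that $\mu_v$ has no atom at zero and
that $d\mu_v/\lambda$ is a finite measure. The integrand with respect to this
measure is $(1-\cos R\lambda)/(\pi R\lambda)$. It is bounded by $1/\pi$ and
tends to zero pointwise. So $\eta(v)=0$.

ii) Positivity is clear. If $\eta(v)>0$ for some $v\in N$, then
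$\mu_\Omega([0,\lambda])\le2\mu_v([0,\lambda])/\eta(v)$ for small $\lambda$.
By (\ref{3.4}) and lemma \ref{la3.1} this gives $I(\Omega)<\infty$, a
contradiction.

iii) See the appendix.
\end{proof}

\noindent Remark:\\
Since $I(f)=\int_0^\infty\la f,e^{-t\M}f\ra\,dt$, the proof of ii) also
applies to the ratio $\la f,e^{-t\M}g\ra/\la\Omega,e^{-t\M}\Omega\ra$ as
$t\to\infty$.

\section{The Physical Hilbert Space for Arbitrary Constraints:\\
1. Numerical Weights}
\label{s4}

\subsection{Cutoffs, Growth and Local Observables}

Fix subspaces $\Phi_1\subset\Phi_2\subset\dots$ with union $\Phi$. They may
be infinite dimensional. Typical choices are cutoffs in support, energy or
spin. Fix also a sequence $(v_a)$ spanning $N$, that is, a list of the
constraint equations. Give each $v_a$ a level $\ell(a)\ge1$ with
$v_a\in\Phi_{\ell(a)}$, and put
\[
N_n:=\operatorname{span}\{v_a:\ \ell(a)\le n\}.
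\]
By listing enough vectors one can arrange $N_n=N\cap\Phi_n$, but this is not
required.

\begin{Definition}\label{def4.1}
i) Let $G_n\ge1$ be a non-decreasing sequence. Denote by $\cS_G$ the space of
Dirac solutions $\psi$ with $\|\psi\|_n^2\le\mathrm{const}\cdot G_n$ for all
$n$, where $\|\psi\|_n$ is the norm of $\psi$ on $\Phi_n$. A vector
$\Omega\in\Phi$ is visible if $\psi(\Omega)\ne0$ for some $\psi\in\cS_G$. The
sequence $G$ is subexponential if $\liminf_n n^{-1}\log G_n=0$.\\
ii) A local weak Dirac observable is a bounded operator $O$ such that $O$ and
$O^\dagger$ preserve $\Phi$ and, for some $r$ and all $n$, map $N_n$ into
$N_{n+r}$.
\end{Definition}

These observables form a unital $*$-algebra. The condition that $O$ and
$O^\dagger$ preserve $N$ says that they map solutions to solutions. It holds
if their commutators with the constraints are finite sums
$\sum_kB_{jk}C_k$ with $B_{jk}^\dagger\Phi\subset\Phi$. When
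$N_n=N\cap\Phi_n$, locality follows if they raise the cutoff by a bounded
amount.

\begin{Theorem}\label{th4.1}
For every $G$ there are numbers $k_a>0$ and $\lambda_i\downarrow0$ such that
\begin{equation}\label{4.1}
\M=\sum_ak_a\,|v_a\ra\la v_a|
\end{equation}
is a bounded Master Constraint with the following properties, where
$E_i=E([0,\lambda_i])$.\\
i) Let $\Omega$ be visible. Then $I(\Omega)=\infty$, and
\[
\Phi_\Omega:=\{f\in\Phi:\ \sup_i\|E_if\|/\|E_i\Omega\|<\infty\}
\]
is a subspace containing $N$ and $\Omega$. On it the limit
\begin{equation}\label{4.2}
\eta_\Omega(f,g)=\lim_{i\to\infty}\frac{\la f,E_ig\ra}{\la\Omega,E_i\Omega\ra}
\end{equation}
exists and is a Dirac form. Its physical Hilbert space $\cH_\Omega$ is not
zero.\\
ii) Two visible vectors either give the same subspace and proportional forms,
in which case we say they lie in the same sector, or the subspace of one is
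null for the form of the other. Let $\cH_{Phys}$ be the direct sum of the
$\cH_\Omega$, one for each sector. If $\cS_G$ contains $m$ independent
solutions, then $\dim\cH_{Phys}\ge m$.\\
iii) Suppose that $G$ is subexponential. Then every local weak Dirac
observable $O$ preserves every $\Phi_\Omega$, and for $f,g\in\Phi_\Omega$
\[
\eta_\Omega(Of)\le\|O\|^2\eta_\Omega(f),\qquad
\eta_\Omega(Of,g)=\eta_\Omega(f,O^\dagger g).
\]
Thus each $\cH_\Omega$ carries a $*$-representation of the algebra of these
observables.
\end{Theorem}

Each $\Phi_\Omega$ is invariant under the $C_j^\dagger$, because it contains
$N$. For the same reason it is dense in $\cH$ if there are no normalizable
solutions.

\subsection{Three Lemmas}

Let $\Pi_n$ be the orthogonal projection onto $N_n^\perp$. Put
\[
q_n(f):=\|\Pi_nf\|^2=\operatorname{dist}(f,N_n)^2,\qquad\theta_n:=1/G_n .
\]
Both are non-increasing in $n$. Let $W_n$ be the span of the first $n$
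vectors of a basis of $\Phi$.

Let $\Omega\in\Phi_n$ and let $\psi$ be a solution. For all $v\in N_n$ we
have $|\psi(\Omega)|=|\psi(\Omega-v)|\le\|\psi\|_n\|\Omega-v\|$. Hence for
visible $\Omega$ there is $c>0$ with
\begin{equation}\label{4.3}
q_n(\Omega)\ge c\,\theta_n\qquad\text{for all large }n .
\end{equation}

The first lemma makes the low spectral projections of $\M$ reproduce the
$\Pi_n$.

\begin{Lemma}\label{la4.1}
Given numbers $\delta_n>0$, there are $k_a>0$ and $\epsilon_n\downarrow0$
with $\epsilon_n\le\delta_n^2$ such that (\ref{4.1}) converges in norm and
\[
\|E([0,\epsilon_n])f-\Pi_nf\|\le\delta_n\|f\|\qquad\text{for all }f\in W_n .
\]
\end{Lemma}
\begin{proof}[Proof of lemma \ref{la4.1}]
Choose $c_a>0$ with $\sum_{\ell(a)=n}c_a\|v_a\|^2\le1$ for each $n$. Let
$A_n=\sum_{\ell(a)=n}c_a|v_a\ra\la v_a|$, so that $0\le A_n\le1$. We shall set
$k_a=\kappa_{\ell(a)}c_a$, with $\kappa_1=1$ and the other $\kappa_n$ chosen
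inductively.

Suppose $\kappa_1,\dots,\kappa_n$ are fixed and let
$S_n=\sum_{m\le n}\kappa_mA_m$. Its kernel is $N_n^\perp$, so the range of
$S_n^{1/2}$ is dense in $(1-\Pi_n)\cH$. Since $W_n$ is finite dimensional,
there is a linear map $L_n:W_n\to\cH$ with
\[
\|(1-\Pi_n)f-S_n^{1/2}L_nf\|\le\tfrac13\delta_n\|f\| .
\]
Choose $\epsilon_n>0$ with $\epsilon_n\le\delta_n^2$,
$\sqrt{\epsilon_n}\,\|L_n\|\le\delta_n/3$ and, for $n>1$,
$\epsilon_n\le\epsilon_{n-1}/2$. Then put
$\kappa_{n+1}=\min(\kappa_n/2,\ \epsilon_n\delta_n^2/18)$.

The operator $\M=\sum_m\kappa_mA_m$ satisfies
$0\le\M-S_n\le\epsilon_n\delta_n^2/9$. Write $P=E([0,\epsilon_n])$. Since
$S_n\Pi_n=0$,
\[
\|(1-P)\Pi_nf\|^2\le\epsilon_n^{-1}\la\Pi_nf,\M\Pi_nf\ra
\le\tfrac19\delta_n^2\|f\|^2 .
\]
Also $\|PS_n^{1/2}\|^2=\|PS_nP\|\le\|P\M P\|\le\epsilon_n$, so that
$\|P(1-\Pi_n)f\|\le\frac23\delta_n\|f\|$. The claim follows from
$P-\Pi_n=P(1-\Pi_n)-(1-P)\Pi_n$.
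\end{proof}

The second lemma finds cutoffs near which $q_n$ hardly changes, for all test
vectors at once.

\begin{Lemma}\label{la4.2}
If $G$ is subexponential, there are $n_1<n_2<\dots$ such that for every
$f\in\Phi$ and every $r\ge0$
\[
q_{n_i-r}(f)-q_{n_i+r}(f)=o\big(q_{n_i}(f)+\theta_{n_i}\big)
\qquad(i\to\infty).
\]
\end{Lemma}
\begin{proof}[Proof of lemma \ref{la4.2}]
Fix $i$. Let $B_n$ be the matrix of the form $q_n+\theta_n\|\cdot\|^2$ in an
orthonormal basis of $W_i$. The $B_n$ are non-increasing and
$B_n\ge\theta_n$. Thus $D_n=\log\det B_n$ is non-increasing and
$D_n\ge-i\log G_n$.

If $D_{n-i}-D_{n+i}>1/i$ held for all large $n$, we would have
$D_n\le\mathrm{const}-n/(2i^2)$. This is impossible for subexponential $G$.
So we can choose $n=n_i$, larger than $i$ and than $n_{i-1}$, with
$D_{n-i}-D_{n+i}\le1/i$.

The eigenvalues of $B_{n+i}^{-1/2}B_{n-i}B_{n+i}^{-1/2}$ are all at least
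one, and their product is at most $e^{1/i}$. Hence each is at most $e^{1/i}$,
and
\[
B_{n-i}-B_{n+i}\le(e^{1/i}-1)B_{n+i}\le(e^{1/i}-1)B_n .
\]
For $f\in W_i$ and $r\le i$ this gives
\[
q_{n-r}(f)-q_{n+r}(f)\le(e^{1/i}-1)\big(q_n(f)+\theta_n\|f\|^2\big).
\qedhere
\]
\end{proof}

The third lemma makes all rates of decay comparable.

\begin{Lemma}\label{la4.3}
Let $p_i$ be positive semidefinite forms on $\Phi$. There is a subsequence
along which $p_i(f)/p_i(g)$ converges in $[0,\infty]$ for all $f,g\in\Phi$
such that $p_i(g)>0$ for every $i$.
\end{Lemma}
\begin{proof}[Proof of lemma \ref{la4.3}]
By a diagonal argument it suffices to treat a finite dimensional subspace
$W$. We use induction on $\dim W$. If some $p_i$ vanishes on $W$, there is
nothing to prove. Otherwise pass to a subsequence along which $p_i|_W$,
divided by its trace, converges to a form $p\ne0$. The ratio then converges
in $[0,\infty]$ unless $p(f)=p(g)=0$. In that case $f$ and $g$ lie in the
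null space of $p$, a proper subspace of $W$, to which the induction
hypothesis applies.
\end{proof}

\subsection{Construction of the Physical Hilbert Space}

\begin{proof}[Proof of theorem \ref{th4.1}]
Apply lemma \ref{la4.1} with $\delta_n=\theta_n^{1/2}/n$. The resulting $\M$
satisfies (\ref{3.1}) with the vectors $\sqrt{k_a}\,v_a$. Take $n_i$ from
lemma \ref{la4.2} if $G$ is subexponential, and $n_i=i$ otherwise. Put
$\lambda_i=\epsilon_{n_i}$. Finally pass to a subsequence given by lemma
\ref{la4.3} for $p_i(f)=\|E_if\|^2$. None of these choices depends on
$\Omega$.

Let $\Omega$ be visible and $s_i=\|E_i\Omega\|$. By (\ref{4.3}) and lemma
\ref{la4.1},
\begin{equation}\label{4.4}
\theta_{n_i}=O(s_i^2),\qquad
\|E_if-\Pi_{n_i}f\|=o(s_i)\quad\text{for every }f\in\Phi .
\end{equation}

i) We have $I(\Omega)\ge s_i^2/\lambda_i\ge n_i^2s_i^2/\theta_{n_i}\to\infty$.
In particular no $s_i$ vanishes. The set $\Phi_\Omega$ is a subspace by the
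triangle inequality. On it $\|E_if\|^2/s_i^2$ has a finite limit by lemma
\ref{la4.3}, and polarization gives (\ref{4.2}). Clearly
$\eta_\Omega(\Omega)=1$. If $v\in N$, then $\Pi_nv=0$ for large $n$, so
$\|E_iv\|=o(s_i)$ by (\ref{4.4}). Hence $v\in\Phi_\Omega$ and
$\eta_\Omega(v)=0$.

ii) For visible $\Omega,\Omega'$ the ratio $\|E_i\Omega'\|/\|E_i\Omega\|$ has
a limit in $[0,\infty]$. If the limit is finite and positive, the subspaces
agree and the forms are proportional. If it is zero, $\Phi_{\Omega'}$ is null
for $\eta_\Omega$, and we call the sector of $\Omega'$ lower. The case
$\infty$ is symmetric. The sectors are thereby totally ordered.

Let $\psi_1,\dots,\psi_m\in\cS_G$ be independent. Choose an $m$-dimensional
$W\subset\Phi$ on which they remain independent. Every non-zero vector of $W$
is then visible. From a basis of $W$ pick a vector $\Omega$ whose sector is
highest. Then $W\subset\Phi_\Omega$, and $W'=\{f\in W:\eta_\Omega(f)=0\}$ is
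a proper subspace. The quotient $W/W'$ embeds in $\cH_\Omega$, and all
non-zero vectors of $W'$ lie in lower sectors. Repeating this with $W'$ we
find distinct sectors whose dimensions add up to at least $m$.

iii) Locality of $O$ and $O^\dagger$ gives, for $n>r$,
\[
\Pi_nO(1-\Pi_{n-r})=0,\qquad(1-\Pi_n)O\,\Pi_{n+r}=0 .
\]
Therefore
\begin{align*}
[\Pi_n,O]&=\Pi_nO(1-\Pi_n)-(1-\Pi_n)O\,\Pi_n\\
&=\Pi_nO(\Pi_{n-r}-\Pi_n)-(1-\Pi_n)O(\Pi_n-\Pi_{n+r}).
\end{align*}
The two terms have orthogonal ranges and the $\Pi_n$ are nested, so
\begin{equation}\label{4.5}
\|[\Pi_n,O]f\|^2\le\|O\|^2\big(q_{n-r}(f)-q_{n+r}(f)\big).
\end{equation}
Let $f\in\Phi_\Omega$. By (\ref{4.4}), $q_{n_i}(f)+\theta_{n_i}=O(s_i^2)$.
Lemma \ref{la4.2} then shows that (\ref{4.5}) is $o(s_i^2)$ at $n=n_i$.
Applying (\ref{4.4}) to $f$ and to $Of\in\Phi$, we obtain
\begin{equation}\label{4.6}
\|E_iOf-OE_if\|=o(s_i).
\end{equation}
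Hence $\|E_iOf\|\le\|O\|\,\|E_if\|+o(s_i)$. This proves $Of\in\Phi_\Omega$
and the norm bound. For $g\in\Phi_\Omega$, use (\ref{4.6}) for $O$ and for
$O^\dagger$:
\[
\la E_iOf,E_ig\ra=\la E_if,O^\dagger E_ig\ra+o(s_i^2)
=\la E_if,E_iO^\dagger g\ra+o(s_i^2).
\]
Division by $s_i^2$ gives the adjointness relation.
\end{proof}

The next statement is a quantum counterpart of the classical equivalence
between $\M=0$ and the vanishing of all constraints
\cite[Lemma 3.1]{Phoenix}. It needs no growth assumption.

\begin{Corollary}\label{co4.1}
Let the $\Phi_n$ be finite dimensional. Then the weights can be chosen so
that theorem \ref{th4.1} i), ii) apply to every $\Omega\in\Phi\setminus N$,
and
\[
N=\Phi\cap\operatorname{Dom}\M^{-1/2},
\qquad\operatorname{Dom}\M^{-1/2}:=\{f:\ I(f)<\infty\}.
\]
In particular $\M$ determines the space of all Dirac solutions.
\end{Corollary}
\begin{proof}[Proof of corollary \ref{co4.1}]
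The coordinate functionals $\psi_m$ of a basis of $\Phi/N$ are solutions.
They all lie in $\cS_G$ for $G_n=1+\sum_{m\le n}\|\psi_m\|_n^2$. So every
$\Omega\notin N$ is visible and has $I(\Omega)=\infty$. Lemma \ref{la3.1}
gives the converse.
\end{proof}

\noindent Remarks:\\
1. {\it The growth condition in iii) is sharp.} Fix any $c>0$. Consider the
constraint $p$ on $L^2(\R)$ and the unitary $(Uf)(x)=e^{c/2}f(e^cx)$. Let
$\Phi\subset C_c^\infty(\R)$ be dense, of countable dimension, and stable
under $U^{\pm1}$, differentiation, and taking compactly supported primitives.
Then $N=\{f\in\Phi:\int f=0\}$. Let $\Phi_n$ consist of the functions
supported in $|x|\le e^{cn}$, and let $N_n=N\cap\Phi_n$.

The operator $U$ is a local weak Dirac observable, and the solution
$\psi(f)=\int f$ has $\|\psi\|_n^2\le2e^{cn}$. But every Dirac form is a
multiple of $|\int f|^2$, and $\int Uf=e^{-c/2}\int f$. So no non-zero Dirac
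form makes $U$ unitary, whatever method is used to construct it.\\
2. {\it The subsequence is often unnecessary.} Let $\Omega$ be visible.
Suppose that $q_{n+1}(\Omega)/q_n(\Omega)\to1$ and that $q_n(f)/q_n(\Omega)$
has a finite limit for all $f\in\Phi$. Then the full limit (\ref{3.3}) exists
and has the same value. This follows from lemma \ref{la4.1}, because
$\mu_f([0,\lambda])$ is monotone for $\epsilon_{n+1}\le\lambda\le\epsilon_n$.

\section{The Physical Hilbert Space for Arbitrary Constraints:\\
2. Matrix Weights}
\label{s5}

We now allow linear combinations of the constraint equations to be formed
before they are squared. This amounts to a non-diagonal weight. Normalizable
solutions need no discussion, since they lie in the kernel of $\M$, so we
work in the closure $\overline N$.

\begin{Theorem}\label{th5.1}
Let $\eta\ne0$ be a Dirac form on a subspace $\Psi$ with
$N\subset\Psi\subset\Phi\cap\overline N$. Let $\mathfrak h$ be its physical
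Hilbert space and $J:\Psi\to\mathfrak h$ the canonical map. There are a
Master Constraint $0\le\M\le1$ with kernel $N^\perp$ and a unitary
\[
V:\overline N\to L^2([0,1],d\lambda;\mathfrak h)
\]
which carries $\M$ into multiplication by $\lambda$, such that $Vf$ is a step
function equal to $Jf$ near $\lambda=0$ for every $f\in\Psi$.

Consequently (\ref{3.2}) converges on $\Psi$ to $\eta/2$, and (\ref{3.3})
converges to $\eta/\eta(\Omega)$ for every $\Omega\in\Psi$ with
$\eta(\Omega)>0$.
\end{Theorem}

\begin{Lemma}\label{la5.1}
Let $A$ be a dense affine subspace of an infinite dimensional Hilbert space,
and let $X$ be a finite dimensional subspace with projection $P_X$. Given
$x\in X$ and $\rho>\|x\|$, there is $a\in A$ with $P_Xa=x$ and $\|a\|=\rho$.
\end{Lemma}
\begin{proof}[Proof of lemma \ref{la5.1}]
Write $A=a_0+L$ with $L$ a dense linear subspace. Then $P_XL=X$, so $P_X$ has
a linear right inverse $\sigma:X\to L$. Take $a'\in A$ close to $x$ and put
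$a''=a'+\sigma(x-P_Xa')$. Then $P_Xa''=x$, and $\|a''\|<\rho$ if $a'$ is close
enough. Since $L$ is infinite dimensional, $L\cap X^\perp\ne0$. Add to $a''$
a vector of this space so that the norm becomes $\rho$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th5.1}]
As $\eta\neq0$, we have $N\ne\overline N$, so $N$ is infinite dimensional.
Let $\cE$ be the space of $\mathfrak h$-valued step functions on $[0,1]$, and
let $\cE_0$ consist of those that vanish near zero. Choose a basis $(e_i)$ of
$\Psi$, and a sequence $(g_i)$ in $\cE_0$ which is dense in
$L^2(d\lambda/\lambda;\mathfrak h)$.

We construct a linear isometry $V:X\to\cE\subset L^2(d\lambda;\mathfrak h)$
on growing finite dimensional subspaces $X\subset\Psi$, always with $Vf=Jf$
near zero. Start with $X=0$. Stage $i$ has two steps.

{\it Forth.} Suppose $e_i\notin X$. The step functions equal to $Je_i$ near
zero form a dense affine subspace. By lemma \ref{la5.1} it contains $g$ with
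$P_{VX}g=VP_Xe_i$ and $\|g\|=\|e_i\|$. Put $Ve_i=g$.

{\it Back.} Choose $g\in\cE_0\setminus VX$ within distance $1/i$ of $g_i$ in
$L^2(d\lambda/\lambda;\mathfrak h)$. Lemma \ref{la5.1} for
$N\subset\overline N$ gives $v\in N$ with $P_Xv=V^{-1}P_{VX}g$ and
$\|v\|=\|g\|$. Then $v\notin X$, and we put $Vv=g$. The condition near zero
holds because $Jv=0$.

In both steps the norm of the new vector and its scalar products with $X$ are
preserved, so the extension is isometric. In the limit $V$ is defined on
$\Psi$. The space $VN\subset\cE_0$ is dense in
$L^2(d\lambda/\lambda;\mathfrak h)$, and hence in
$L^2(d\lambda;\mathfrak h)$. So $V$ extends to a unitary on $\overline N$.
Define $\M=V^{-1}\lambda V$ on $\overline N$ and $\M=0$ on $N^\perp$.

It remains to verify (\ref{3.1}). By the Gram--Schmidt process, $N$ has an
algebraic basis $(v_a)$ such that the functions $\lambda^{-1/2}Vv_a$ are
orthonormal in $L^2(d\lambda;\mathfrak h)$. They are complete by the density
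just proved. For $u\in\overline N$, Parseval's identity gives
\[
\sum_a|\la v_a,u\ra|^2
=\sum_a|\la\lambda^{-1/2}Vv_a,\lambda^{1/2}Vu\ra|^2=\la u,\M u\ra .
\]
Both sides are unchanged if a vector of $N^\perp$ is added to $u$.

Finally, for $f,g\in\Psi$ the spectral density
$\la Vf(\lambda),Vg(\lambda)\ra$ is a step function equal to $\eta(f,g)$ near
zero. This gives the limit (\ref{3.3}). It also gives (\ref{3.2}), since
$\int_0^b\sin(T\lambda)/(\pi\lambda)\,d\lambda\to1/2$ for every $b>0$.
\end{proof}

Theorem \ref{th3.1} i), together with theorem \ref{th5.1} applied to $2\eta$,
yields the following equivalence.

\begin{Corollary}\label{co5.1}
Suppose there are no normalizable solutions. A non-zero form on $\Phi$ is a
Dirac form if and only if it is the rigging form (\ref{3.2}) of some Master
Constraint.
\end{Corollary}

\noindent Remarks:\\
1. In theorem \ref{th4.1}, if $\Omega\in\overline N$ then $E_i\Omega\to0$,
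and so $\Phi_\Omega\subset\overline N$. Theorem \ref{th5.1} therefore
realizes each such sector, with its weak observables, by the convergent
integral (\ref{3.2}). No subsequence is involved, and the spectrum on
$\overline N$ is absolutely continuous.\\
2. The weight in theorem \ref{th5.1} is built from $\eta$ and is in general
non-local. The theorem is thus not a method for finding $\eta$. It shows that
the programme loses no Dirac quantization, and that the choice of weight is
physical input.

\section{Examples and the Master Constraint Operator for General Relativity}
\label{s6}

\subsection{Structure Functions and Non-Amenable Groups}

Let $\pi:Q\to B$ be a surjective submersion. Choose smooth positive densities
on $Q$ and $B$, and write $dq=dq_b\,db$ with $dq_b$ a density on the fibre
over $b$. Let $X_j$ be real vector fields that span the tangent spaces of the
fibres. The constraints $C_j=-iX_j$ on $L^2(Q)$ close with structure
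functions, which may be arbitrary.

Suppose that $Q$ is exhausted by increasing, relatively compact open sets
$U_n$ which meet each fibre in a connected or empty set, of volume
$\omega_n(b)$. Choose $\Phi\subset C_c^\infty(Q)$ such that
$\Phi_n=\Phi\cap C_c^\infty(U_n)$ is dense in $C_c^\infty(U_n)$, and let
$N_n=\sum_jC_j^\dagger\Phi_n$.

A function $u$ is orthogonal to $N_n$ exactly when $X_ju=0$ weakly on $U_n$
for all $j$, that is, when $u|_{U_n}$ depends only on $b$. Put
$F(b)=\int f\,dq_b$. For $f\in\Phi_n$ it follows that
\[
\Pi_nf=1_{U_n}\frac{F}{\omega_n},\qquad
q_n(f)=\int_B\frac{|F(b)|^2}{\omega_n(b)}\,db .
\]
With $G_n=1+\operatorname{vol}U_n$, every vector with $F\ne0$ is visible.
Suppose that $\omega_n/t_n$ converges locally uniformly to a positive
continuous function $w$, for some numbers $t_n$. Then by (\ref{4.4}) there is
a single sector, with
\[
\eta_\Omega(f)=\mathrm{const}\cdot\int_B|F(b)|^2\,\frac{db}{w(b)},\qquad
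\cH_{Phys}\cong L^2(B,db/w).
\]
This is the reduced phase space quantization, and it does not depend on the
structure functions.

As a special case let $Q=\Gamma\times B$, with $\Gamma$ a connected
unimodular Lie group carrying its Haar measure, and let the $U_n$ be
products. Then $w=1$ and $\eta_\Omega$ is a multiple of the group averaging
inner product. This includes non-amenable groups such as $SL(2,\R)$, and no
spectral gap has to be subtracted.

\subsection{Infinitely Many Degrees of Freedom}

Let $\Phi_n$ be spanned by the eigenvectors with eigenvalue at most $n$ of a
positive operator $\Lambda$, and suppose that
$\operatorname{Tr}e^{-\beta\Lambda}<\infty$ for all $\beta>0$. Examples are
the energy of a massive free field in a finite volume and the total spin on a
fixed graph. Since $\dim\Phi_n\le e^{\beta n}\operatorname{Tr}e^{-\beta\Lambda}$
for every $\beta$, the sequence $G_n=e^{\sqrt n}(1+\dim\Phi_n)$ is
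subexponential.

The space $\cS_G$ contains every solution whose coefficients in an
orthonormal eigenbasis are polynomially bounded in the eigenvalue. So for any
countable family of constraints in such a theory, one non-zero tempered
solution is enough for all of theorem \ref{th4.1} to apply.

\subsection{Loop Quantum Gravity}

The graph-changing Master Constraint is defined on the diffeomorphism
invariant Hilbert space by the quadratic form
\cite[Eq.~(4.27)]{Phoenix}, \cite[Eq.~(2.27)]{QSD8}
\begin{equation}\label{6.1}
Q_\M(l)=\sum_{[s]}\eta_{[s]}\sum_{x\in V(\gamma(s))}
\big|\,l(\hat C_x^\dagger T_s)\big|^2 .
\end{equation}
Here $T_s$ is a spin network representing the class $[s]$, the $\eta_{[s]}$
are positive constants, and $\hat C_x$ is the Hamiltonian constraint at the
vertex $x$, with the modified power of the volume used in those papers.

We use two facts from \cite{QSD8}. Each $\hat C_x^\dagger T_s$ is a finite
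combination of spin networks, and each class occurs in only finitely many of
these combinations. By the first fact, $l(\hat C_x^\dagger T_s)$ is the
scalar product of $l$ with a finite combination $w_{s,x}$ of classes. By both
facts together, the Hilbert space is an orthogonal sum of separable
subspaces, each spanned by classes, such that every $w_{s,x}$ lies in one of
them.

Fix one such subspace. Let $\Phi$ be the finite span of its classes and $N$
the span of the $w_{s,x}$ in it. The Dirac solutions are exactly the
diffeomorphism invariant distributions, supported on these classes, that
satisfy all the vertex constraints. The closure of (\ref{6.1}) is of the form
(\ref{3.1}). We obtain:

\begin{Corollary}\label{co6.1}
i) For the operator defined by (\ref{6.1}), the rigging map (\ref{3.2})
produces solutions of all the constraints $\hat C_x$ on every subspace
$\Psi\supset N$ on which it converges.\\
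ii) The terms of (\ref{6.1}) can be multiplied by positive numbers $k_{[s]}$
so that the following holds. For every $\Omega\in\Phi$ on which some solution
does not vanish, normalizable or not, (\ref{4.2}) defines a non-zero physical
Hilbert space, and all its states solve all the constraints.
\end{Corollary}
\begin{proof}[Proof of corollary \ref{co6.1}]
Part i) is theorem \ref{th3.1} i). For ii), enumerate the classes and let
$\Phi_n$ be spanned by the first $n$. Give the $w_{s,x}$ with the same $[s]$
a common level, different for different $[s]$. The levels are finite sets, so
the $c_a$ in lemma \ref{la4.1} can be taken constant on each. Now apply
corollary \ref{co4.1}.
\end{proof}

\section{Further Directions}
\label{s7}

\begin{itemize}
\item[i)] {\it Dependence on the cutoff}\\
The form $\eta_\Omega$ may depend on the cutoffs and on the sequence
$\lambda_i$. The function $w$ in section \ref{s6} shows the first dependence
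explicitly. We have proved existence, and uniqueness requires further
conditions.
\item[ii)] {\it Unbounded observables}\\
Like the ergodic mean construction of \cite{Phoenix}, theorem \ref{th4.1}
concerns bounded observables. Some restriction is necessary, since the
generator of the dilations in section \ref{s4} is a weak observable that is
symmetric for no non-zero Dirac form.
\item[iii)] {\it Semiclassical states}\\
The weights of lemma \ref{la4.1} decrease rapidly with the cutoff. They leave
the constraint equations unchanged, but they alter $\M$ away from the
constraint surface. We have not shown that the solutions of LQG include
enough semiclassical states. Nor have we shown that they grow
subexponentially for a cutoff that makes interesting observables local. By
theorem \ref{th4.1}, that growth estimate would suffice to represent those
observables.
\end{itemize}

\appendix

\section{A Master Constraint with a Spurious Physical State}

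We prove theorem \ref{th3.1} iii), using Weyl--Titchmarsh theory
\cite[Ch.~9]{Teschl} and standard properties of Bessel functions
\cite{Watson}. Let $\Phi$ be a dense subspace of $C_c^\infty(\R)$ of
countable dimension that is stable under differentiation. Given $d>2$, put
\[
\beta=2-2/d\in(1,2),\qquad K(x)=(1+|x|)^\beta ,
\]
and let $\M$ be the Friedrichs extension of $pKp$. It is a Master Constraint
by the discussion after definition \ref{def3.1}. Constants solve
$(Ku')'=0$ and are not square integrable, so both ends are in the limit point
case. By parity, $\M$ is the direct sum of the Neumann and the Dirichlet
problem on $x>0$.

Put $r=d\,(1+x)^{1/d}$. Then $Ku'=(r/d)^{d-1}u_r$, and the equation
$-(Ku')'=k^2u$ becomes
\[
u_{rr}+\frac{d-1}{r}\,u_r+k^2u=0,\qquad r\ge d .
\]
For $\operatorname{Im}k>0$ the square integrable solution is
$r^{-\nu}H_\nu(kr)$, where $\nu=d/2-1>0$ and $H_\nu$ is the Hankel function
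of the first kind. With $\lambda=k^2$, the Weyl function is
\[
m(\lambda)=\frac{Ku'}{u}\Big|_{x=0}=-k\,\frac{H_{\nu+1}(kd)}{H_\nu(kd)} .
\]
It extends continuously to $\lambda\ge0$ and has no zeros there, with
$m(0)=-2\nu/d=1-\beta$. Hence both half-line problems have purely absolutely
continuous spectrum. The identity
$J_{\nu+1}(z)Y_\nu(z)-J_\nu(z)Y_{\nu+1}(z)=2/(\pi z)$ gives their spectral
densities:
\[
\rho_D=\frac1\pi\operatorname{Im}m=\frac{2}{\pi^2d\,|H_\nu(kd)|^2}
\sim c\,\lambda^\nu,\qquad
\rho_N=\frac1\pi\operatorname{Im}\Big(-\frac1m\Big)=\frac{\rho_D}{|m|^2}.
\]

Let $\varphi^N_\lambda$ and $\varphi^D_\lambda$ be the solutions on $\R$ with
initial data $(u,Ku')=(1,0)$ and $(0,1)$ at $x=0$. For $f\in\Phi$,
\[
\frac{d\mu_f}{d\lambda}
=\frac12\Big|\int f\varphi^N_\lambda\Big|^2\rho_N(\lambda)
+\frac12\Big|\int f\varphi^D_\lambda\Big|^2\rho_D(\lambda).
\]
As $\lambda\to0$ we have $\rho_D/\rho_N\to(\beta-1)^2$ and, locally
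uniformly,
\[
\varphi^N_\lambda\to1,\qquad(\beta-1)\varphi^D_\lambda\to
s(x):=\operatorname{sgn}(x)\big(1-(1+|x|)^{1-\beta}\big).
\]
Choose $\Omega\in\Phi$ with $\int\Omega=1$ and $\int s\,\Omega=0$. Then
$\mu_\Omega([0,\lambda])\sim c'\lambda^{d/2}$, and (\ref{3.3}) converges to
\[
\eta(f)=\Big|\int f\,\Big|^2+\Big|\int sf\,\Big|^2 .
\]
The ratio of the spectral densities has the same limit.

The physical Hilbert space is thus two dimensional, although $p\psi=0$ has
only the constants as distributional solutions. The additional state $s$ has
finite, non-zero physical norm and violates the constraint. Indeed
$\eta(ph)=(\beta-1)^2|\int h/K|^2$, which is positive for suitable
$h\in\Phi$. \hfill$\Box$

\end{document}
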